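\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{\bf A spectral proof of strong asymptotic\\ independence on Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_1,\ldots,F_d$ be elements of given Wiener chaoses of a Gaussian field. An estimate of Nourdin, Nualart and Peccati controls their distance from independence by means of the numbers $\Cov(F_i^2,F_j^2)$, $i\neq j$. We give a short proof of this estimate, after making two necessary corrections to its statement. The proof combines Gaussian interpolation with the fact that $A^2\leq kA$ for a symmetric matrix $A$ with spectrum in $[0,k]$. It uses no Malliavin calculus, no contractions and no product formula. It also yields a constant that is polynomial, rather than exponential, in the orders of the chaoses.
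\end{abstract}

\section{Introduction}

\subsection{Overview}

Fix an isonormal Gaussian process $X$ and integers $q_1,\ldots,q_d\geq 1$. For $n\geq 1$ and $j=1,\ldots,d$, let $F_{j,n}$ be an element of the $q_j$th Wiener chaos of $X$ with unit variance (definitions are recalled in Section \ref{ss:basic}). Nourdin, Nualart and Peccati obtained the following criterion. It had been proved by Nourdin and Rosi\'nski \cite{NR} for limit laws that are determined by their moments.

\begin{thm}[See \cite{NNP}]\label{t:intro}
Suppose that $\Cov(F_{i,n}^2,F_{j,n}^2)\to0$ whenever $i\neq j$, and that each $F_{j,n}$ converges in law. Then the law of $(F_{1,n},\ldots,F_{d,n})$ converges to the product of the $d$ limit laws.
\end{thm}

This is an asymptotic form of the independence criteria of \"Ust\"unel and Zakai \cite{UZ} and of Rosi\'nski and Samorodnitsky \cite{RS}. It follows from the main theorem of \cite{NNP}, which bounds $E[\prod_j\psi_j(F_j)]-\prod_jE[\psi_j(F_j)]$ in terms of the covariances of the squares. We know of two proofs of such a bound.

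The original one relies on iterated Skorohod integrals, Meyer inequalities and the Fa\`a di Bruno formula. A much simpler one is contained in the recent work of Bourguin, Tudor and Zurcher \cite[Corollary 1.5]{BTZ}, who treat two blocks of variables and Lipschitz test functions. Their argument has three stages.
\begin{enumerate}
\item[(a)] Gaussian interpolation reduces the problem to estimating the scalar product of two gradients, evaluated at two correlated copies of $X$.
\item[(b)] This scalar product is expanded by the product formula for multiple integrals, and is bounded in terms of the contractions of the kernels.
\item[(c)] The contractions are bounded by means of an explicit formula for the covariance of the squares. That formula comes from \cite{NR}, where it is proved by a second use of the product formula and an enumeration of permutations.
\end{enumerate}
Stage (c) is also needed in \cite{NNP}. Thus both proofs pass through the combinatorics of kernels, although kernels play no role in the inequality being proved.

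\medskip

\noindent{\bf Question A}. {\em Can the scalar product in {\rm (a)} be compared directly with the covariance of the squares?}

\medskip

We show that it can, by applying the interpolation formula of stage (a) to the squares themselves. The resulting Lemma \ref{l:key} replaces both (b) and (c), and its proof does not require computing any chaos expansion.

\smallskip

The ingredients are known. The interpolation formula is classical (see \cite{HPA}), and its use in the present problem is due to \cite{BTZ}. The spectral inequality \eqref{e:spectral} is that of Azmoodeh, Campese and Poly \cite[Theorem 2.1]{ACP}, who built on the work of Ledoux \cite{Led} on the fourth moment theorem. It was applied to a product of two eigenfunctions in \cite{CNPP}. The argument closest to ours is that of Malicet, Nourdin, Peccati and Poly \cite[Section 3.1]{MNPP}. By adding independent variables and using spectral positivity, they showed that mixed moments of squared chaotic variables are monotone along the interpolation. We add two observations. The derivative whose sign they determined dominates, up to a weight, the mean square of the scalar product in (a). Moreover, the weight can be removed, because this mean square is a polynomial of bounded degree in the interpolation parameter.

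\subsection{Some basic definitions and notation}\label{ss:basic}

The facts in this section can be found in \cite{NPbook,Nbook}. Let $X=\{X(h):h\in\HH\}$ be an isonormal Gaussian process over a real Hilbert space $\HH$ with orthonormal basis $(e_i)_{i\geq1}$. The variables $X_i=X(e_i)$ are then independent and standard Gaussian. Let $H_k$, $k\geq0$, be the Hermite polynomials, with $H_0=1$. For a multi-index $\alpha$ with finitely many non-zero entries, put
\[
|\alpha|=\sum_i\alpha_i,\qquad H_\alpha(x)=\prod_iH_{\alpha_i}(x_i).
\]
The variables $H_\alpha(X_1,X_2,\ldots)$ are orthogonal in $L^2(\Omega)$. The $q$th {\it Wiener chaos} $\cH_q$ is the closed span of those with $|\alpha|=q$; it is also the space of multiple Wiener--It\^o integrals of order $q$. Every $F\in\cH_q$ has finite moments, and
\begin{equation}\label{e:moments}
\|F\|_{L^p(\Omega)}\leq(p-1)^{q/2}\|F\|_{L^2(\Omega)},\qquad p\geq2
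\end{equation}
(see \cite[Corollary 2.8.14]{NPbook}). For the main theorem we only need that $E[F^4]<\infty$.

\subsection{Main results}\label{ss:main}

\noindent{\bf Remark on notation.} For $\psi:\R\to\R$ of class $C^k$, we write $\|\psi\|_k=\sum_{i=0}^k\|\psi^{(i)}\|_\infty$. The covariances that appear under a square root below are nonnegative, as the proof will show.

\begin{thm}\label{t:main}
For every integer $q\geq1$ there is a constant $c_q$ with the following property. Let $d\geq2$, and let $F_j\in\cH_{q_j}$ with $1\leq q_j\leq q$, $j=1,\ldots,d$. Let $\psi_1,\ldots,\psi_d:\R\to\R$ be $C^1$ functions with bounded derivatives, the first $d-1$ of which are bounded. Then
\begin{align}
&\left|E\left[\prod_{j=1}^d\psi_j(F_j)\right]-\prod_{j=1}^dE[\psi_j(F_j)]\right|
\leq c_q\prod_{j=1}^{d-1}\|\psi_j\|_1\label{e:main}\\
&\qquad\times\left(\|\psi_d'\|_\infty\sum_{j=1}^{d-1}\sqrt{\Cov(F_j^2,F_d^2)}
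+\big|E[\psi_d(F_d)]\big|\sum_{1\leq j<\ell<d}\sqrt{\Cov(F_j^2,F_\ell^2)}\right).\notag
\end{align}
\end{thm}

A remark at the end of Section \ref{ss:proofmain} shows that one can take $c_q=(2q-1)\sqrt{q/2}$. For two variables of order $q$, the corresponding constant in \cite[Corollary 1.5]{BTZ} is at least $q\binom{2q-2}{q-1}^{1/2}$.

\medskip

\noindent{\bf Remark on the original statement.} In \cite[Theorem 1.2]{NNP} (we refer throughout to the arXiv version), it is assumed that $q_1\geq\cdots\geq q_d$ and that $E[F_j^2]=1$ for $j<d$, and the upper bound is printed as
\[
c\,\|\psi_d'\|_\infty\prod_{j=1}^{d-1}\|\psi_j\|_{q_1}\sum_{1\leq j<\ell\leq d}\Cov(F_j^2,F_\ell^2).
\]
Taken literally, that bound is false, for two reasons.
\begin{enumerate}
\item[(i)] {\it The square roots are necessary.} Let $F_1,F_1'\in\cH_q$ be independent with unit variance, and let $F_2=\rho F_1+\sqrt{1-\rho^2}F_1'$ with $0<\rho<1$. Take $d=2$, $\psi_1=\arctan$ and $\psi_2(x)=x$. The left-hand side of \eqref{e:main} equals $\rho E[F_1\arctan F_1]>0$, whereas $\Cov(F_1^2,F_2^2)=\rho^2\operatorname{Var}(F_1^2)$. Letting $\rho\to0$ rules out every exponent larger than $1/2$ (compare \cite[Theorem 1.4]{BTZ}). The slip occurs at the end of the proof of \cite[Proposition 3.1]{NNP}, where a bound from \cite{NR} on the squared norms of the contractions is quoted without the square.
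\item[(ii)] {\it For $d\geq3$, the factor $\|\psi_d'\|_\infty$ cannot multiply all the terms.} Take $F_1=F_2$, $\psi_1=\psi_2=\arctan$ and $\psi_j\equiv1$ for $j\geq3$. The printed bound vanishes, and the left-hand side does not. The factor $E[\psi_d(F_d)]$ in \eqref{e:main} is indeed present in the telescoping sum used in \cite{NNP}.
\end{enumerate}
With these two points corrected, the theorem of \cite{NNP} is contained in Theorem \ref{t:main}. The latter has $\|\psi_j\|_1$ in place of $\|\psi_j\|_{q_1}$, requires no normalization, and has a constant independent of $d$.

\medskip

For completeness we also derive the consequences for sequences, directly in their vector form (see \cite[Theorems 1.3, 1.4 and Propositions 1.5, 1.6]{NNP}).

\begin{thm}\label{t:equiv}
For $j=1,\ldots,d$ and $n\geq1$, let ${\bf F}_{j,n}=(F_{j,n}^{(1)},\ldots,F_{j,n}^{(m_j)})$. Assume that each component has unit variance and belongs to a Wiener chaos whose order does not depend on $n$. As $n\to\infty$, the following are equivalent:
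\begin{enumerate}
\item[\rm(1)] $\Cov\big((F_{i,n}^{(k)})^2,(F_{j,n}^{(\ell)})^2\big)\to0$ for all $i\neq j$, $k\leq m_i$ and $\ell\leq m_j$;
\item[\rm(2)] for all smooth bounded functions $\psi_j:\R^{m_j}\to\R$,
\[
E\left[\prod_{j=1}^d\psi_j({\bf F}_{j,n})\right]-\prod_{j=1}^dE[\psi_j({\bf F}_{j,n})]\longrightarrow0.
\]
\end{enumerate}
\end{thm}

A third condition is listed in \cite{NNP}, namely that the contractions between kernels from different blocks tend to zero. Its equivalence with (1) is quoted there from \cite[Theorem 3.4]{NR}, and we make no use of it. The next statement contains Theorem \ref{t:intro}.

\begin{thm}\label{t:joint}
In the setting of Theorem \ref{t:equiv}, suppose that {\rm(1)} holds and that ${\bf F}_{j,n}\overset{\rm law}{\to}{\bf U}_j$ for each $j$, where ${\bf U}_1,\ldots,{\bf U}_d$ are independent. Then
\[
({\bf F}_{1,n},\ldots,{\bf F}_{d,n})\overset{\rm law}{\longrightarrow}({\bf U}_1,\ldots,{\bf U}_d).
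\]
\end{thm}

Section \ref{s:prelim} recalls, with proofs, the two facts of Gaussian calculus that we need. The theorems are proved in Section \ref{s:proofs}.

\section{Further notation and results from Gaussian calculus}\label{s:prelim}

This section is finite-dimensional. We write $\gamma_r$ for the standard Gaussian measure on $\R^r$.

\medskip

\noindent{\bf The spectral inequality.} The {\it Ornstein--Uhlenbeck operator} $L=\Delta-\langle x,\nabla\rangle$ satisfies $LH_\alpha=-|\alpha|H_\alpha$ and
\begin{equation}\label{e:leibniz}
L(uv)=uLv+vLu+2\langle\nabla u,\nabla v\rangle.
\end{equation}
Let $\cH_a(\R^r)$ be the span of the polynomials $H_\alpha$ on $\R^r$ with $|\alpha|=a$. Any $f\in\cH_a(\R^r)$ has degree at most $a$ and satisfies $Lf=-af$.

The $H_\alpha$ with $|\alpha|\leq k$ form a basis of the polynomials of degree at most $k$, orthogonal in $L^2(\gamma_r)$. In this basis $L+k$ is diagonal, with entries $k-|\alpha|\in[0,k]$. Since $\lambda^2\leq k\lambda$ for $\lambda\in[0,k]$, every polynomial $w$ of degree at most $k$ satisfies
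\begin{equation}\label{e:spectral}
\int\big((L+k)w\big)^2\,d\gamma_r\leq k\int w\,(L+k)w\,d\gamma_r.
\end{equation}

\medskip

\noindent{\bf The interpolation formula.} Let $N,N'$ be independent with law $\gamma_r$. For $t\in[0,1]$, put
\[
s=\sqrt{1-t^2},\qquad N_t=tN+sN'.
\]
Let $u,v:\R^r\to\R$ be $C^1$ functions whose gradients have at most polynomial growth. Then
\begin{equation}\label{e:deriv}
\frac{d}{dt}E[u(N)v(N_t)]=E\big[\langle\nabla u(N),\nabla v(N_t)\rangle\big],\qquad 0<t<1.
\end{equation}
To see this, set $M_t=sN-tN'$. The vectors $N_t$ and $M_t$ are independent with law $\gamma_r$, and we have $N=tN_t+sM_t$ and $\frac{d}{dt}N_t=M_t/s$. The left-hand side of \eqref{e:deriv} is therefore
\[
\frac1s\,E\big[u(tN_t+sM_t)\,\langle M_t,\nabla v(N_t)\rangle\big],
\]
and a Gaussian integration by parts in $M_t$ gives the right-hand side. Both expectations in \eqref{e:deriv} are continuous on $[0,1]$. As $N_0=N'$ and $N_1=N$, we obtain
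\begin{equation}\label{e:cov}
\Cov\big(u(N),v(N)\big)=\int_0^1E\big[\langle\nabla u(N),\nabla v(N_t)\rangle\big]\,dt.
\end{equation}

\section{Proofs of the results stated in Section \ref{ss:main}}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proofmain}

We begin with the answer to Question A.

\begin{lemma}\label{l:key}
Let $f\in\cH_a(\R^r)$ and $g\in\cH_b(\R^r)$ with $1\leq a,b\leq q$, and set $K_t=\langle\nabla f(N),\nabla g(N_t)\rangle$. Then, for a constant $c_q>0$ depending only on $q$,
\[
\int_0^1E[K_t^2]\,dt\leq c_q^2\,\Cov\big(f(N)^2,g(N)^2\big).
\]
\end{lemma}

\begin{proof}
Fix $t\in(0,1)$. Consider $f(x)$ and $g(tx+sy)$ as polynomials in $(x,y)\in\R^{2r}$. Since $t^2+s^2=1$, they are eigenfunctions of the operator $L$ on $\R^{2r}$, with eigenvalues $-a$ and $-b$. Their product $w$ has degree at most $a+b$, and \eqref{e:leibniz} gives
\[
(L+a+b)w(x,y)=2t\,\langle\nabla f(x),(\nabla g)(tx+sy)\rangle.
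\]
Thus \eqref{e:spectral}, applied on $\R^{2r}$ with $k=a+b$, reads
\[
4t^2E[K_t^2]\leq2t(a+b)\,E[f(N)g(N_t)K_t].
\]
Divide by $4t$ and integrate. By \eqref{e:cov} with $u=f^2$ and $v=g^2$,
\begin{equation}\label{e:weighted}
\int_0^1t\,E[K_t^2]\,dt\leq\frac{a+b}{2}\int_0^1E[f(N)g(N_t)K_t]\,dt
=\frac{a+b}{8}\Cov\big(f(N)^2,g(N)^2\big).
\end{equation}

It remains to remove the weight $t$. The function
\[
t\mapsto E[K_t^2]=\sum_{i,j=1}^rE\big[(\partial_if\,\partial_jf)(N)\,(\partial_ig\,\partial_jg)(N_t)\big]
\]
is a polynomial of degree at most $2q-2$. Indeed, each $\partial_if\,\partial_jf$ has degree at most $2q-2$, so $2q-1$ applications of \eqref{e:deriv} give zero. On the finite-dimensional space of polynomials $Q$ of degree at most $2q-2$, the norms $\int_0^1|Q(t)|\,dt$ and $\int_0^1t|Q(t)|\,dt$ are equivalent. Hence there is $\kappa_q$ such that
\begin{equation}\label{e:norms}
\int_0^1Q(t)\,dt\leq\kappa_q\int_0^1t\,Q(t)\,dt
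\end{equation}
whenever such a $Q$ is nonnegative on $[0,1]$. Combining \eqref{e:weighted} and \eqref{e:norms} proves the lemma, with $c_q^2=q\kappa_q/4$.
\end{proof}

The rest of the proof follows known lines: interpolation for two blocks as in \cite{BTZ}, then a telescoping sum as in \cite{NNP}.

\begin{prop}\label{p:main}
Let $F=(F_1,\ldots,F_m)$ and $G=(G_1,\ldots,G_{m'})$, where each component belongs to one of $\cH_1,\ldots,\cH_q$. Let $\varphi:\R^m\to\R$ and $\psi:\R^{m'}\to\R$ be $C^1$ functions with bounded gradients. Then
\begin{equation}\label{e:blocks}
\big|\Cov(\varphi(F),\psi(G))\big|\leq c_q\sum_{i=1}^m\sum_{j=1}^{m'}\|\partial_i\varphi\|_\infty\|\partial_j\psi\|_\infty\sqrt{\Cov(F_i^2,G_j^2)}.
\end{equation}
\end{prop}

\begin{proof}
If $Y\in\cH_a$, then $E[Y\,|\,X_1,\ldots,X_r]$ is obtained by keeping the terms of the Hermite expansion of $Y$ that involve only $X_1,\ldots,X_r$. It is thus an element of $\cH_a(\R^r)$ evaluated at $N=(X_1,\ldots,X_r)$. By martingale convergence, it tends to $Y$ in $L^4(\Omega)$ as $r\to\infty$. All the covariances in \eqref{e:blocks} are continuous under $L^4$ convergence. We may therefore assume that $F=f(N)$ and $G=g(N)$, where each component $f_i$ or $g_j$ belongs to some $\cH_a(\R^r)$ with $1\leq a\leq q$.

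By \eqref{e:cov} and the chain rule,
\[
\Cov(\varphi(F),\psi(G))=\sum_{i,j}\int_0^1E\big[\partial_i\varphi(f(N))\,\partial_j\psi(g(N_t))\,\langle\nabla f_i(N),\nabla g_j(N_t)\rangle\big]\,dt.
\]
Bound $\partial_i\varphi$ and $\partial_j\psi$ by their supremum norms. The Cauchy--Schwarz inequality on $[0,1]\times\Omega$ and Lemma \ref{l:key} then give \eqref{e:blocks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
With $Y_j=\psi_j(F_j)$, we have
\begin{equation}\label{e:telescope}
E\left[\prod_{j=1}^dY_j\right]-\prod_{j=1}^dE[Y_j]=\sum_{\ell=2}^d\Cov(Y_1\cdots Y_{\ell-1},Y_\ell)\prod_{i=\ell+1}^dE[Y_i].
\end{equation}
Proposition \ref{p:main}, with $\varphi(x)=\psi_1(x_1)\cdots\psi_{\ell-1}(x_{\ell-1})$ and $\psi=\psi_\ell$, yields
\[
\big|\Cov(Y_1\cdots Y_{\ell-1},Y_\ell)\big|\leq c_q\,\|\psi_\ell'\|_\infty\prod_{i=1}^{\ell-1}\|\psi_i\|_1\sum_{j=1}^{\ell-1}\sqrt{\Cov(F_j^2,F_\ell^2)}.
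\]
The term $\ell=d$ of \eqref{e:telescope} gives the first sum in \eqref{e:main}. The terms $\ell<d$ give the second, because $\|\psi_i'\|_\infty$ and $|E[Y_i]|$ are both at most $\|\psi_i\|_1$ for $i<d$.
\end{proof}

\noindent{\bf Remark on the constant.} An explicit value of $c_q$ follows from A.~A.~Markov's inequality (see \cite[Section 5.1]{BE}): a real polynomial $P$ of degree at most $k$ satisfies $\max_{[0,1]}|P'|\leq2k^2\max_{[0,1]}|P|$. Let $Q$ be as in \eqref{e:norms}, normalized so that $\int_0^1Q=1$, and put $R(t)=\int_t^1Q$. Then $0\leq R\leq1$ on $[0,1]$, and Markov's inequality for $P=R-\frac12$ gives $|R'|\leq B:=(2q-1)^2$ there. Consequently,
\[
\int_0^1t\,Q(t)\,dt=\int_0^1R(t)\,dt\geq\int_0^{1/B}(1-Bt)\,dt=\frac1{2B}.
\]
One can thus take $\kappa_q=2(2q-1)^2$ and $c_q=(2q-1)\sqrt{q/2}$. With this value, \eqref{e:blocks} is an equality when $q=m=m'=1$ and $\varphi(x)=\psi(x)=x$.

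\subsection{Proof of Theorem \ref{t:equiv}}

The sequence ${\bf F}_n=({\bf F}_{1,n},\ldots,{\bf F}_{d,n})$ is bounded in $L^2(\Omega)$, hence tight. It is therefore enough to verify (1) or (2) along subsequences that converge in law. We show that both conditions are equivalent to the following one:
\begin{enumerate}
\item[$(*)$] whenever a subsequence of ${\bf F}_n$ converges in law to $({\bf V}_1,\ldots,{\bf V}_d)$, the vectors ${\bf V}_1,\ldots,{\bf V}_d$ are independent.
\end{enumerate}
Along such a subsequence, the difference in (2) tends to $E[\prod_j\psi_j({\bf V}_j)]-\prod_jE[\psi_j({\bf V}_j)]$. Hence $(*)$ implies (2). Conversely, $(*)$ follows as soon as (2) holds for smooth compactly supported $\psi_j$, since products of such functions determine a law.

If (1) holds, then \eqref{e:telescope} with $Y_j=\psi_j({\bf F}_{j,n})$ and Proposition \ref{p:main} give (2) for smooth compactly supported $\psi_j$, and so $(*)$ holds. Finally, ${\bf F}_n$ is bounded in $L^8(\Omega)$ by \eqref{e:moments}. By uniform integrability, the covariances in (1) converge, along any subsequence as above, to the corresponding covariances of the limit. These vanish under $(*)$, so $(*)$ implies (1). \qed

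\subsection{Proof of Theorem \ref{t:joint}}

By $(*)$, every subsequential limit of the tight sequence ${\bf F}_n$ has independent blocks. By assumption, its $j$th block has the law of ${\bf U}_j$. All subsequential limits thus have the law of $({\bf U}_1,\ldots,{\bf U}_d)$, and the whole sequence converges to it. \qed

\begin{thebibliography}{99}

\bibitem{ACP} E. Azmoodeh, S. Campese and G. Poly (2014). Fourth moment theorems for Markov diffusion generators. {\it J. Funct. Anal.} {\bf 266}, 2341--2359. arXiv:1305.5469.

\bibitem{BE} P. Borwein and T. Erd\'elyi (1995). {\it Polynomials and Polynomial Inequalities}. Springer.

\bibitem{BTZ} S. Bourguin, C. A. Tudor and J. Zurcher (2026). A quantitative independence criterion for multiple stochastic integrals. arXiv:2612.12100.

\bibitem{CNPP} S. Campese, I. Nourdin, G. Peccati and G. Poly (2016). Multivariate Gaussian approximations on Markov chaoses. {\it Electron. Commun. Probab.} {\bf 21}. arXiv:1510.02105.

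\bibitem{HPA} C. Houdr\'e and V. P\'erez-Abreu (1995). Covariance identities and inequalities for functionals on Wiener and Poisson spaces. {\it Ann. Probab.} {\bf 23}, 400--419.

\bibitem{Led} M. Ledoux (2012). Chaos of a Markov operator and the fourth moment condition. {\it Ann. Probab.} {\bf 40}, 2439--2459.

\bibitem{MNPP} D. Malicet, I. Nourdin, G. Peccati and G. Poly (2016). Squared chaotic random variables: new moment inequalities with applications. {\it J. Funct. Anal.} {\bf 270}, 649--670. arXiv:1503.02154.

\bibitem{NNP} I. Nourdin, D. Nualart and G. Peccati (2016). Strong asymptotic independence on Wiener chaos. {\it Proc. Amer. Math. Soc.} {\bf 144}, 875--886. arXiv:1401.2247.

\bibitem{NPbook} I. Nourdin and G. Peccati (2012). {\it Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}. Cambridge University Press.

\bibitem{NR} I. Nourdin and J. Rosi\'nski (2014). Asymptotic independence of multiple Wiener--It\^o integrals and the resulting limit laws. {\it Ann. Probab.} {\bf 42}, 497--526.

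\bibitem{Nbook} D. Nualart (2006). {\it The Malliavin Calculus and Related Topics}, 2nd edition. Springer.

\bibitem{RS} J. Rosi\'nski and G. Samorodnitsky (1999). Product formula, tails and independence of multiple stable integrals. In: {\it Advances in Stochastic Inequalities}, Contemp. Math. {\bf 234}, 169--194.

\bibitem{UZ} A. S. \"Ust\"unel and M. Zakai (1989). On independence and conditioning on Wiener space. {\it Ann. Probab.} {\bf 17}, 1441--1453.

\end{thebibliography}

\end{document}
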